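\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BUC}{BUC}

\begin{document}

\title[Sharp homogenization rates in infinite dimensions]
{Periodic Homogenization of Hamilton--Jacobi Equations for Infinite Particle
Systems: General Data and Sharp Rates}
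\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that coercive, periodic, possibly nonconvex Hamilton--Jacobi equations
on $L^2([0,1]^d;\R^d)$ homogenize for all bounded Lipschitz initial data, with
error at most $C\e^{1/3}t^{2/3}$. This removes both structural hypotheses of a
theorem of Park: the Hamiltonian need not be rearrangement invariant, and the
data need not be a function of the mean. We also find the optimal rate under
Park's hypotheses. It is exactly $\e^{1/3}$ when $d\ge2$. When $d=1$ it improves
to $o(\e^{1/3})$, and no further. Finally, for general data the exponent $1/3$
is optimal even for convex, rearrangement-invariant Hamiltonians, in contrast
with the $O(\e)$ rate known in finite dimensions and for mean-dependent data.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]^d$, with Lebesgue measure $\lambda_0$, and let $V=L^2(I;\R^d)$ be
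the configuration space of a continuum of particles labeled by $I$. Given a
Hamiltonian $H:V\times V\to\R$ that is periodic in its first argument, we
consider
\[
\mathrm{(CP)_\e}\quad
\begin{cases}
u^\e_t+H\left(\frac{x}{\e},Du^\e\right)=0&\text{in }V\times(0,\infty),\\
u^\e(x,0)=u_0(x)&\text{on }V.
\end{cases}
\]
We ask whether, and how fast, $u^\e$ converges to the solution of an effective
problem on the same space,
\[
(\overline{\mathrm{CP}})\quad
\begin{cases}
u_t+\Hb(Du)=0&\text{in }V\times(0,\infty),\\
u(x,0)=u_0(x)&\text{on }V.
\end{cases}
\]

On $\R^n$, convergence goes back to Lions, Papanicolaou, and Varadhan \cite{LPV}
and to Evans \cite{Evans}. Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the
rate $O(\e^{1/3})$ without convexity, and Tran and Yu \cite{TY} obtained the
optimal rate $O(\e)$ for convex Hamiltonians. Cooperman \cite{Coop} found
nonconvex examples with error at least $c\e^{1/2}$. Liu, Wang, and Zhang
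\cite[Section~1]{LWZ} report that a recent work, their reference~[21], proves
the sharp rate $\e^{1/2}$ for $n=1$ and lower bounds of order
$\e^{1/3}|\log\e|^{-4/3}$ for $n=2$ and $\e^{1/3}$ for $n\ge3$. We know that
work only through their account.

In infinite dimensions, the convex cell problem was treated by Gomes and
Nurbekyan \cite{GN}, and the homogenization of action functionals by Gangbo and
Tudorascu \cite{GT}. The work closest to ours is that of Park \cite{P1}, who
proved the rate $O(\e^{1/3})$ for $\mathrm{(CP)_\e}$ on bounded time intervals
when $H$ is invariant under relabeling and $u_0$ depends only on the mean
position. Under the same hypotheses and convexity, Park \cite{P2} later obtained
$O(\e)$. Ding, Ekren, Han, and Zitridis \cite{DEHZ} allow data that depend on the
whole law of the configuration. They prove the rate $O(\e)$ when $H$ is the
integral of a convex one-particle Hamiltonian, and $O(\e^{1/2})$ when the latter
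also depends on the slow variables. These estimates do not cover general data if
$H$ is nonconvex or if the particles interact on the fast scale.

\subsection{Motivation}
We use the notation of \cite{P1}. Let $\Lambda=L^2(I;\Z^d)$, and let $\G$ be the
group of measure-preserving Borel bijections of $I$. For $x\in V$ and
$q\in\R^d$, write
\[
\m(x)=\int_Ix\,d\lambda_0,\qquad \iota(q)=q\chi_I,\qquad Mx=\iota(\m(x)).
\]
The metric space $SS^d$ obtained from $V$ and the pseudometric
$\inf_{g\in\G,z\in\Lambda}\|x-y\circ g-z\|$ is compact \cite{GN}. Correctors are
built in \cite{P1} from this compactness. The construction is confined to
constant momenta $\iota(q)$, since no other momentum is fixed by $\G$. However,
natural data such as the distance to a target distribution have nonconstant
gradients.

For homogenization, we use only that $V/\Lambda$ is \emph{bounded}. Rounding
each coordinate to a nearest integer, as in \cite[Lemma~2.2]{P1}, gives
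\begin{equation}\label{eq:diam}
\dist(y,\Lambda)\le\sqrt d/2\qquad\text{for all }y\in V.
\end{equation}
Compactness of $SS^d$ will be used once, to improve the rate when $d=1$.

\subsection{Main assumptions}
Let $B_R$ be the closed ball of radius $R$ about $0$ in $V$. The conditions on
$H$ in \cite{P1} are the following, for all $x,y,p\in V$.
\begin{itemize}
\item[(H1)] $H(x+z,p)=H(x,p)$ for $z\in\Lambda$.
\item[(H2)] $H(x\circ g,p\circ g)=H(x,p)$ for $g\in\G$.
\item[(H3)] $|H(x,p)-H(y,p)|\le L_x(1+\|p\|)\|x-y\|$ for a fixed constant $L_x$.
For each $R$, the map $H(y,\cdot)$ is $L_R$-Lipschitz on $B_R$, with $L_R$
independent of $y$.
\item[(H4)] $\inf_{y\in V}H(y,p)\to+\infty$ as $\|p\|\to\infty$.
\end{itemize}
We always assume (H1), (H3), and (H4). Condition (H2) is in force only where
stated. For the data we consider two conditions.
\begin{itemize}
\item[(I0)] $u_0$ is bounded and Lipschitz on $V$.
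\item[(I1)] $u_0(x)=u_0(Mx)$ for all $x\in V$.
\end{itemize}
The hypotheses of \cite{P1} are (H1)--(H4), (I1), and $u_0\in C^1_b(V)$. The
last of these implies (I0).

\subsection{Main results}
The first theorem needs neither (H2) nor (I1).

\begin{thm}\label{thm1}
Assume \textup{(H1)}, \textup{(H3)}, and \textup{(H4)}. There is a coercive
function $\Hb:V\to\R$, Lipschitz on bounded sets, with the following property.
If $u_0$ satisfies \textup{(I0)}, then the viscosity solutions of
$\mathrm{(CP)_\e}$ and $(\overline{\mathrm{CP}})$ satisfy
\[
|u^\e(x,t)-u(x,t)|\le C\e^{1/3}t^{2/3}
\qquad\text{for all }x\in V,\ t\ge0,\ \e>0,
\]
where $C$ depends only on $H$, $d$, and $\Lip u_0$. If $u_0$ is only bounded and
uniformly continuous, then $u^\e\to u$ uniformly on $V\times[0,T]$ for every $T$.
\end{thm}

\begin{rem}[Reductions]\label{rem1}
Under (I1), we have $u(x,t)=\widetilde u(\m(x),t)$, where $\widetilde u$ solves
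the equation on $\R^d$ with Hamiltonian $\Hb\circ\iota$; see
Section~\ref{sec:eff}. Thus Theorem~\ref{thm1} contains Theorems~1.1 and~1.2 of
\cite{P1}. If instead (H2) holds and $u_0$ is $\G$-invariant, then so are $u^\e$
and $u$, by uniqueness. The theorem then gives nonconvex homogenization on the
Wasserstein space $\mathcal P_2(\R^d)$, in the lifted sense used in \cite{DEHZ}.
\end{rem}

The next two theorems determine the optimal rate in the setting of \cite{P1}.

\begin{thm}\label{thm2}
Let $d=1$, and assume \textup{(H1)--(H4)}, \textup{(I0)}, and \textup{(I1)}.
Then, for every $T>0$,
\[
\lim_{\e\to0}\ \e^{-1/3}\sup_{V\times[0,T]}|u^\e-u|=0.
\]
\end{thm}

\begin{thm}\label{thm3}
There is a smooth $u_0\in C_b^1(V)$ satisfying \textup{(I1)} for which the
following hold.
\begin{itemize}
\item[(a)] If $d\ge2$, there is a Lipschitz $H$ satisfying \textup{(H1)--(H4)}
such that
\[
u^\e(0,2)-u(0,2)\ge\frac{\e^{1/3}}{128\pi}\qquad\text{for all }0<\e\le\frac1{64}.
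\]
\item[(b)] Let $d=1$, and let $\omega$ be any positive function with
$\omega(\e)\to0$ as $\e\to0$. There are a Lipschitz $H$ satisfying
\textup{(H1)--(H4)} and a sequence $\e_j\to0$ such that
\[
u^{\e_j}(0,2)-u(0,2)\ge\omega(\e_j)\,\e_j^{1/3}.
\]
\end{itemize}
\end{thm}

In particular, the rate $\e^{1/2}$ for one particle on the line does not persist
for infinitely many. Theorem~\ref{thm3} is a counterpart of the lower bounds
reported in \cite{LWZ}. Its mechanism may overlap with theirs, and we claim no
priority for that mechanism.

The last theorem has no finite-dimensional analogue. For general data, convexity
does not improve the exponent.

\begin{thm}\label{thm4}
Let $d\ge1$ and $u_0(x)=\min\{\|x\|,1\}$.
\begin{itemize}
\item[(a)] There are $c>0$ and a Hamiltonian, convex in $p$ and satisfying
\textup{(H1)}, \textup{(H3)}, and \textup{(H4)}, such that for all small $\e$,
\[
\sup_{x\in B_1}(u^\e-u)(x,1)\ge c\,\e^{1/3}.
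\]
\item[(b)] There are $c>0$ and a Hamiltonian, convex in $p$ and satisfying
\textup{(H1)--(H4)}, such that for all small $\e$,
\[
\sup_{x\in B_1}(u^\e-u)(x,1)\ge c\,\e^{1/3}|\log\e|^{-2/3}.
\]
\end{itemize}
\end{thm}

Here $u_0$ depends only on the law of $x$. Hence the $O(\e)$ estimates of
\cite{P2} and \cite{DEHZ} have no common extension to all convex invariant
Hamiltonians and all Lipschitz functions of the law. We do not determine the
optimal logarithmic factor in (b).

Section~\ref{sec2} collects the viscosity tools, and Section~\ref{sec3}
constructs $\Hb$. Theorems~\ref{thm1} and~\ref{thm2} are proved in
Section~\ref{sec4}, and Theorems~\ref{thm3} and~\ref{thm4} in Section~\ref{sec5}.

\begin{ex}[Label-dependent interactions]
Let $k\in L^\infty(I\times I)$, let $W_0$ be Lipschitz and $\Z^d$-periodic, and
let $\nu\in\mathcal P_2(\R^d)$. Theorem~\ref{thm1} applies to
\begin{align*}
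H(x,p)&=(\|p\|^2-1)^2+\int_I\int_Ik(i,j)\,W_0(x(i)-x(j))\,di\,dj,\\
u_0(x)&=\min\{1,W_2(x_\#\lambda_0,\nu)\},
\end{align*}
where $W_2$ is the Wasserstein distance. In general, convexity, (H2), and (I1)
all fail here.
\end{ex}

\section{Well-posedness, regularity, and finite speed of propagation}
\label{sec2}

Viscosity solutions are defined through the Fr\'echet superdifferential $D^+$
and subdifferential $D^-$. Directly from the definition,
\begin{equation}\label{eq:dir}
|\ip{\xi}{e}|\le\limsup_{s\to0}\frac{|w(x+se)-w(x)|}{|s|}
\qquad\text{for }\xi\in D^\pm w(x).
\end{equation}
Thus $\|\xi\|\le\Lip w$, and $\xi$ is orthogonal to every direction along which
$w$ is constant. We also use two standard facts about Hilbert spaces.
\begin{itemize}
\item[(F1)] A continuous function on an open convex set is $K$-Lipschitz if all
its supergradients have norm at most $K$ \cite[Chapter~1, Theorem~7.3]{CLSW}.
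\item[(F2)] A bounded continuous function on a closed bounded convex set attains
its maximum after the addition of a suitable linear functional of arbitrarily
small norm \cite{Stegall}.
\end{itemize}

\subsection{Well-posedness and Lipschitz estimates}
Call $F:V\times V\to\R$ \emph{admissible} if it satisfies (H3) and (H4) and
$F(\cdot,0)$ is bounded. Such an $F$ is bounded on each $V\times B_R$. By
\eqref{eq:diam}, the Hamiltonians $(x,\xi)\mapsto H(x/\e,p+\xi)$ are admissible.
The following result is due to Crandall and Lions \cite{CL1,CL2}. Their
hypotheses are verified from (H3) in \cite[Section~2.1]{P1}.

\begin{prop}\label{prop:wp}
Let $F$ be admissible, $w_0\in\BUC(V)$, and $\lambda>0$. The equation
\begin{equation}\label{eq:F}
w_t+F(x,Dw)=0
\end{equation}
has a unique solution with $w(\cdot,0)=w_0$ that lies in $\BUC(V\times[0,T])$
for all $T$. The equation $\lambda v+F(x,Dv)=0$ has a unique solution in
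$\BUC(V)$. For both equations, the comparison principle holds in these classes.
\end{prop}

\begin{lem}\label{lem:lip}
If $w_0$ is bounded and Lipschitz, then $w$ is $(C_0+C_1)$-Lipschitz on
$V\times[0,\infty)$, where
\[
C_0=\sup_{x\in V,\ \|p\|\le\Lip w_0}|F(x,p)|,\qquad
C_1=\sup\Big\{\|p\|:\inf_xF(x,p)\le C_0\Big\}.
\]
\end{lem}

\begin{proof}
Comparison with $w_0\pm C_0t$ gives $|w(\cdot,s)-w_0|\le C_0s$. Comparing $w$
with its time translates then gives $|w(\cdot,t+s)-w(\cdot,t)|\le C_0s$. If
$(\xi,a)\in D^+w(x,t)$, it follows that $|a|\le C_0$, so $F(x,\xi)\le C_0$ and
$\|\xi\|\le C_1$. Now apply (F1).
\end{proof}

\subsection{Finite speed of propagation}
We need the classical cone-of-dependence estimate for possibly unbounded
functions, so we include a proof.

\begin{lem}\label{lem:cone}
Let $F$ satisfy \textup{(H3)}. Let $w_1,w_2$ be Lipschitz on $V\times[t_0,T]$
and $R$-Lipschitz in $x$. If $w_1$ is a subsolution and $w_2$ a supersolution of
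\eqref{eq:F} in $V\times(t_0,T)$, then on $V\times[t_0,T]$,
\[
(w_1-w_2)(x,t)\le\sup_{\|x'-x\|\le L_R(t-t_0)}(w_1-w_2)(x',t_0).
\]
\end{lem}

\begin{proof}
Take $t_0=0$ and write $L=L_R$. By continuity, it suffices to treat a point
$(x_1,t_1)$ with $t_1<T$. After subtracting a constant from $w_1$, we may assume
that the corresponding supremum is $0$. For $\alpha>0$, set
\begin{align*}
\Theta(s)&=(R+1)\big(s+\sqrt{s^2+\alpha^2}\big),\\
\beta(x,t)&=\Theta\Big(\sqrt{\|x-x_1\|^2+\alpha^2}+L(t-t_1)\Big)+\frac{\alpha}{T-t}.
\end{align*}
Since $\Theta$ is increasing and $\Theta(s)\ge(2R+2)s_+$,
\begin{equation}\label{eq:beta}
w_1-w_2\le\beta\ \text{ at }t=0,\qquad \beta_t\ge L\|D\beta\|+\alpha/T^2.
\end{equation}
We show that $w_1-w_2\le\beta$ for $t<T$. The lemma then follows, because
$\beta(x_1,t_1)\to0$ as $\alpha\to0$.

Suppose that $w_1-w_2-\beta=2\mu>0$ at some point. For $0<\eta<1$, let
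\[
\Phi(x,t,y,s)=w_1(x,t)-w_2(y,s)-\beta(x,t)-\frac{\|x-y\|^2+|t-s|^2}{2\eta}.
\]
With $C$ independent of $\eta$, the Lipschitz bounds give
\[
\Phi\le C-2\|x-x_1\|-\frac{\alpha}{T-t}-\frac{\|x-y\|^2+|t-s|^2}{4\eta}.
\]
Hence there are $\rho>0$ and $T'<T$, independent of $\eta$, such that
$\Phi\ge0$ implies
\[
\|x\|,\|y\|<\rho,\qquad t<T',\qquad \|x-y\|+|t-s|\le C\sqrt\eta.
\]
By (F2), after adding a linear functional of norm at most $\eta$, the function
$\Phi$ attains its maximum over $B_\rho\times[0,T']\times B_\rho\times[0,T]$.
For small $\eta$, we have $\Phi\ge\mu$ at the maximum point $(x,t,y,s)$. If
$t=0$ or $s=0$, then \eqref{eq:beta} would give $\Phi\le C\sqrt\eta$. So the
point is interior for small $\eta$.

We obtain $(\xi_1,a_1)\in D^+w_1(x,t)$ and $(\xi_2,a_2)\in D^-w_2(y,s)$ with
\[
\|\xi_1-\xi_2-D\beta(x,t)\|\le2\eta,\qquad |a_1-a_2-\beta_t(x,t)|\le2\eta.
\]
Both $\xi_1$ and $\xi_2$ lie in $B_R$. The viscosity inequalities and (H3) yield
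\[
\beta_t\le F(y,\xi_2)-F(x,\xi_1)+2\eta\le L\|D\beta\|+C\sqrt\eta.
\]
This contradicts \eqref{eq:beta} for small $\eta$.
\end{proof}

For $F(x,p)=H(x/\e,p)$, the constants $C_0$, $C_1$, and $L_R$ in these two
lemmas do not depend on $\e$.

\section{The cell problem and the effective equation on $V$}\label{sec3}

\subsection{The approximate cell problem}
Without compactness, we cannot extract a limit of the discounted correctors. We
therefore work with approximate correctors, as Ishii \cite{Ishii} did in the
almost periodic setting. By \eqref{eq:diam}, they stay bounded as their error
tends to zero.

\begin{lem}\label{lem:order}
Let $p\in V$, and let $v_1,v_2$ be bounded and Lipschitz. If
$H(y,p+Dv_1)\le\mu_1$ and $H(y,p+Dv_2)\ge\mu_2$ in $V$ in the viscosity sense,
then $\mu_2\le\mu_1$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cone} to $w_i=\ip{p}{y}+v_i(y)-\mu_it$. It gives
$(\mu_2-\mu_1)t\le2\|v_1-v_2\|_\infty$ for all $t>0$.
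\end{proof}

\begin{prop}\label{prop:cell}
For each $p\in V$ there is a unique number $\Hb(p)$ such that, for every
$\eta>0$, some bounded Lipschitz function $v$ satisfies
\[
\Hb(p)-\eta\le H(y,p+Dv)\le\Hb(p)+\eta\qquad\text{in }V
\]
in the viscosity sense. We call $v$ an \emph{$\eta$-corrector for $p$}. Moreover:
\begin{itemize}
\item[(i)] For $p\in B_R$, one can take $v$ to be $\Lambda$-periodic with
$\|v\|_\infty+\Lip v\le K_R$, where $K_R$ is independent of $\eta$ and $p$.
\item[(ii)] $\Hb$ is coercive and Lipschitz on bounded sets.
\item[(iii)] Under \textup{(H2)}, $\Hb$ is $\G$-invariant, and for $p=\iota(q)$
the function in \textup{(i)} can also be taken $\G$-invariant.
\end{itemize}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:order}. For $p\in B_R$ and $\lambda>0$,
let $v^\lambda=v^\lambda(\cdot\,;p)$ solve
\[
\lambda v^\lambda+H(y,p+Dv^\lambda)=0.
\]
Comparison with constants gives $|\lambda v^\lambda|\le\sup_{V\times B_R}|H|$.
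By (H4) and (F1), $\Lip v^\lambda\le K'$, where $K'$ depends only on $H$ and $R$.
By uniqueness, $v^\lambda$ is $\Lambda$-periodic. In view of \eqref{eq:diam},
the function $v=v^\lambda-v^\lambda(0)$ satisfies
\[
\|v\|_\infty+\Lip v\le K_R:=K'(1+\sqrt d/2).
\]
With $\mu_\lambda=-\lambda v^\lambda(0)$, we thus have
\[
\mu_\lambda-\lambda K_R\le H(y,p+Dv)\le\mu_\lambda+\lambda K_R.
\]
Lemma~\ref{lem:order} gives
$|\mu_\lambda-\mu_{\lambda'}|\le(\lambda+\lambda')K_R$. So $\mu_\lambda$ has a
limit $\Hb(p)$ as $\lambda\to0$, and $v$ is a $2\lambda K_R$-corrector. This
proves existence and (i).

Taking $v_2=0$ in Lemma~\ref{lem:order} gives $\Hb(p)\ge\inf_yH(y,p)$. If
$p,p'\in B_R$ and $v$ is an $\eta$-corrector for $p$ as in (i), then
\[
H(y,p'+Dv)\le\Hb(p)+\eta+L_{R+K_R}\|p-p'\|.
\]
The same lemma gives $\Hb(p')\le\Hb(p)+L_{R+K_R}\|p-p'\|$, which proves (ii).

Finally, $y\mapsto y\circ g$ is a linear isometry of $V$ onto itself. Under
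(H2), uniqueness therefore gives $v^\lambda(y\circ g;p\circ g)=v^\lambda(y;p)$.
This proves (iii).
\end{proof}

\subsection{The effective equation}\label{sec:eff}
By (ii), $\Hb$ is admissible. Hence $(\overline{\mathrm{CP}})$ has a unique
solution $u$, which is Lipschitz under (I0).

Suppose that (I1) holds. Let $\widetilde u$ solve
$\widetilde u_t+\Hb(\iota(D\widetilde u))=0$ on $\R^d$ with data $u_0\circ\iota$.
By \eqref{eq:dir}, every supergradient or subgradient of $\widetilde u(\m(x),t)$
has the form $(\iota(q),a)$, where $(q,a)$ is one for $\widetilde u$. So this
function solves $(\overline{\mathrm{CP}})$ and equals $u$. The exact correctors
of \cite[Proposition~3.2]{P1} are $\eta$-correctors for every $\eta$, so under
(H2) the effective Hamiltonian of \cite{P1} is $\Hb\circ\iota$. This justifies
Remark~\ref{rem1}.

\section{The rate of convergence}\label{sec4}

Assume (I0). Let $R\ge1$ be a Lipschitz constant for $u$ and for all $u^\e$, and
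put $K=K_{2R}$. Let $L>0$ be a Lipschitz constant on $B_{2R+K}$ for $\Hb$ and for
all $H(y,\cdot)$.

We double the space variable and advance in discrete time steps, in the spirit of
the error analysis of monotone schemes \cite{CL84}. During each step the momentum
is frozen. Unlike the arguments of \cite{CDI,P1}, this needs no regularity of the
correctors in $p$, and no supremum has to be attained.

\begin{lem}\label{lem:step}
Let $p\in B_{2R}$ and $\sigma\in\{-1,1\}$, and let $v$ be an $\eta$-corrector for
$p$ with $\Lip v\le K$. Set
\[
E(x,y,t)=\sigma\big[u^\e(x,t)-u(y,t)-\ip{p}{x-y}-\e v(x/\e)\big].
\]
Then, for $0<\tau\le t$,
\[
E(x,y,t)\le\eta\tau+\sup_{\|x'-x\|\le L\tau,\ \|y'-y\|\le L\tau}E(x',y',t-\tau).
\]
\end{lem}

\begin{proof}
The function $w(x,t)=\ip{p}{x}+\e v(x/\e)-t\Hb(p)+\sigma\eta t$ is a
supersolution of the oscillatory equation if $\sigma=1$, and a subsolution if
$\sigma=-1$. The function $\ell(y,t)=\ip{p}{y}-t\Hb(p)$ solves the effective
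equation. We have
\[
E(x,y,t)=\sigma(u^\e-w)(x,t)+\sigma(\ell-u)(y,t)+\eta t.
\]
Apply Lemma~\ref{lem:cone} to each of the first two terms.
\end{proof}

\subsection{General data}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $\sigma\in\{-1,1\}$ and $r>0$, and define
\[
\Phi(x,y,t)=\sigma\big[u^\e(x,t)-u(y,t)\big]-\frac{\|x-y\|^2}{2r},\qquad
\Gamma(t)=\sup_{x,y\in V}\Phi(x,y,t).
\]
Then $\Gamma(0)\le R^2r/2$.

\step{Step 1. One time step.}
We claim that
\begin{equation}\label{eq:onestep}
\Gamma(t)\le\Gamma(t-\tau)+2K\e+\frac{2L^2\tau^2}{r}\qquad\text{for }0<\tau\le t.
\end{equation}
Fix $x,y$, and write $z=x-y$. If $\|z\|>2Rr$, then $\Phi(x,y,t)\le\Phi(x,x,t)$.
So we may assume that $p=\sigma z/r$ lies in $B_{2R}$. Let $v$ be an
$\eta$-corrector for $p$ as in Proposition~\ref{prop:cell}(i). For all $x',y'$
and $s$, with $z'=x'-y'$,
\[
E(x',y',s)=\Phi(x',y',s)+\frac{\|z'-z\|^2-\|z\|^2}{2r}-\sigma\e v(x'/\e).
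\]
Insert this identity on both sides of Lemma~\ref{lem:step}. There
$\|z'-z\|\le2L\tau$, so
\[
\Phi(x,y,t)\le\Gamma(t-\tau)+\frac{2L^2\tau^2}{r}+2K\e+\eta\tau.
\]
Letting $\eta\to0$ proves \eqref{eq:onestep}.

\step{Step 2. Iteration.}
Apply \eqref{eq:onestep} $n$ times, with $\tau=t/n$ and $r=t/\sqrt n$. This gives
\[
\sigma(u^\e-u)(x,t)\le\Gamma(t)\le\Big(\frac{R^2}2+2L^2\Big)\frac{t}{\sqrt n}+2Kn\e.
\]
If $t\ge\e$, take $n=\lceil(t/\e)^{2/3}\rceil$, so that the right-hand side is at
most $C\e^{1/3}t^{2/3}$. If $t<\e$, then
$|u^\e-u|\le2Rt\le2R\e^{1/3}t^{2/3}$.

\step{Step 3. Uniformly continuous data.}
Any $u_0\in\BUC(V)$ is the uniform limit of the bounded Lipschitz functions
$\inf_y\{u_0(y)+n\|\cdot-y\|\}$. By comparison, both solution operators are
nonexpansive in the supremum norm. The last assertion follows.
\end{proof}

\subsection{The improvement for $d=1$}
The loss $2K\e$ in \eqref{eq:onestep} is the price of discarding the corrector at
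each step. When the correctors lie in a compact set, a Lusin-type argument lets
us keep almost the same one for most momenta. We then give the penalization a
smaller curvature on the remaining momenta. It is this last choice that uses
$d=1$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $\sigma\in\{-1,1\}$ and $\theta\in(0,1)$, and let $P=[-R,R]$. Constants $C$
below are independent of $\theta$ and $\e$.

\step{Step 1. Sorting the correctors.}
Let $\mathcal K$ be the set of $\Lambda$-periodic, $\G$-invariant functions $v$
with $\|v\|_\infty+\Lip v\le K$. These descend to $K$-Lipschitz functions on the
compact space $SS^1$. By the Arzel\`a--Ascoli theorem, $\mathcal K$ has a finite
$\theta$-net $f_1,\dots,f_N\in\mathcal K$ in the supremum norm.

Let $F_j$ be the set of $q\in P$ such that, for every $\eta>0$, there is an
$\eta$-corrector $v\in\mathcal K$ for $\sigma\iota(q)$ with
$\|v-f_j\|_\infty\le\theta$. By Proposition~\ref{prop:cell}(iii) and the
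pigeonhole principle, the sets $F_j$ cover $P$. Apply inner regularity to the
Borel sets $\overline{F_j}\setminus\bigcup_{l<j}\overline{F_l}$. We obtain
disjoint compact sets $G_j\subset\overline{F_j}$ whose union $G$ satisfies
$|P\setminus G|\le\theta$.

Put $h=(\theta\e)^{1/3}$. Take $\e$ so small that the nonempty $G_j$ are more
than $4h$ apart. For $q\in P$, set $w_q=f_j$ if $\dist(q,G_j)\le2h$, and $w_q=0$
if there is no such $j$.

\step{Step 2. The penalization.}
Let $\varrho=h$ on $G$ and $\varrho=h/\theta$ on $P\setminus G$, and set
$Z(q)=\int_0^q\varrho$. Define $\psi\in C^1(\R)$ by $\psi(0)=0$ and
$\psi'=Z^{-1}$ on $Z(P)$, with $\psi'=R$ to the right of this interval and
$\psi'=-R$ to its left. The length of $Z(P)$ is at most $(2R+1)h$. Therefore
\begin{equation}\label{eq:psi}
\psi(z)\ge R|z|-Ch,\qquad
\Big|\int_{\psi'(z)}^{\psi'(z')}\varrho\,\Big|\le|z'-z|.
\end{equation}
Writing $z=\m(x-y)$, define
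\[
\Phi(x,y,t)=\sigma\big[u^\e(x,t)-u(y,t)-\e w_{\psi'(z)}(x/\e)\big]-\psi(z),
\]
and let $\Gamma(t)=\sup_{x,y}\Phi(x,y,t)$.

\step{Step 3. One time step.}
We use two step sizes,
\[
\tau_1=\frac{h^2}{2L\theta},\qquad \tau_2=\frac{h^2}{2L},
\qquad\text{so that}\qquad \e=2Lh\tau_1,\quad \theta\e=2Lh\tau_2.
\]
Fix $x,y\in V$ and $t\ge\tau_1$, and put $q=\psi'(z)$. Let
$\tau\in\{\tau_1,\tau_2\}$ and $\tilde q\in P$, and let $v\in\mathcal K$ be an
$\eta$-corrector for $p=\sigma\iota(\tilde q)$. The function $E$ of
Lemma~\ref{lem:step} satisfies, at every point,
\[
E=\Phi+\psi(z)-\tilde qz+\sigma\e\,(w_{\psi'(z)}-v)(x/\e).
\]
With $Q=\psi'([z-2L\tau,z+2L\tau])$, that lemma gives
\begin{equation}\label{eq:refined}
\Phi(x,y,t)\le\Gamma(t-\tau)+\eta\tau+2L\tau\sup_{q'\in Q}|q'-\tilde q|
+2\e\sup_{q'\in Q}\|w_{q'}-v\|_\infty.
\end{equation}

Suppose first that $\dist(q,G)\ge h$. Take $\tau=\tau_1$ and $\tilde q=q$. We
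have $\varrho=h/\theta$ on $P\cap(q-h,q+h)$ and $2L\tau_1=h^2/\theta$. So
\eqref{eq:psi} gives $Q\subset[q-h,q+h]$. The last two terms of
\eqref{eq:refined} add up to at most
\[
2Lh\tau_1+4K\e=(2+8K)Lh\tau_1.
\]

Suppose next that $\dist(q,G_j)<h$ for some $j$. Take $\tau=\tau_2$, choose
$\tilde q\in F_j$ with $|\tilde q-q|<h$, and choose $v$ with
$\|v-f_j\|_\infty\le\theta$. Since $\varrho\ge h$ and $2L\tau_2=h^2$, we again
have $Q\subset[q-h,q+h]$. Hence $w_{q'}=f_j$ for all $q'\in Q$. The last two
terms of \eqref{eq:refined} now add up to at most
\[
4Lh\tau_2+2\theta\e=8Lh\tau_2.
\]
Letting $\eta\to0$ in both cases, we obtain
\begin{equation}\label{eq:rec}
\Gamma(t)\le\max_{i=1,2}\big\{\Gamma(t-\tau_i)+Ch\tau_i\big\}
\qquad\text{for }t\ge\tau_1.
\end{equation}

\step{Step 4. Conclusion.}
By (I1), $|u_0(x)-u_0(y)|\le R|z|$. Together with \eqref{eq:psi}, this gives
$\Gamma\le C(h+\tau_1+\e)$ on $[0,\tau_1]$. By \eqref{eq:rec} and induction over
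intervals of length $\tau_2$,
\[
\Gamma(t)\le C(h+\tau_1+\e)+Cht\qquad\text{for all }t\ge0.
\]
Now $\sigma(u^\e-u)(x,t)\le\Gamma(t)+K\e$, and $\tau_1=O(\e^{2/3})$ for fixed
$\theta$. Therefore
\[
\limsup_{\e\to0}\ \e^{-1/3}\sup_{V\times[0,T]}\sigma(u^\e-u)\le C(1+T)\theta^{1/3}.
\]
Since $\theta$ and $\sigma$ are arbitrary, the theorem follows.
\end{proof}

\section{Optimality of the rate}\label{sec5}

All comparisons in this section are applications of Lemma~\ref{lem:cone}.

\subsection{Mean-dependent data}
We build a Hamiltonian whose corrector alternates between two fixed functions as
the mean momentum varies. With $y^1$ the first coordinate of $y$, set
\[
\zeta(y)=\Big|\int_I\exp(2\pi\mathrm i\,y^1)\,d\lambda_0\Big|\in[0,1].
\]
This function is $2\pi$-Lipschitz. It is invariant under $\Lambda$, under $\G$,
and under the addition of constant configurations. It equals $1$ at $y=0$ and
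vanishes at the identity map of $I$.

Let $f(q)=0$ for $|q|\le1$ and $f(q)=\big||q|-2\big|-1$ for $|q|\ge1$. Given a
Lipschitz function $b:\R^d\to[-1,1]$, with positive and negative parts
$b_\pm\ge0$, define
\begin{align*}
A(y,q)&=\zeta(y)\,b_+(q)+(1-\zeta(y))\,b_-(q),\\
H(y,p)&=f(\m(p))+\max\big\{\|p-Mp\|-1,\ -A(y,\m(p))\big\}.
\end{align*}
Then $H$ is Lipschitz and $H\ge\|p\|-4$, and (H1)--(H4) hold.

Fix a smooth nondecreasing function $\gamma$ on $[0,\infty)$ with
$0\le\gamma(s)\le s$, such that $\gamma$ vanishes near $0$, equals $s$ on
$[1/2,1]$, and is constant on $[2,\infty)$. The initial datum is
$u_0(x)=\gamma(|\m(x)|)$.

\begin{lem}\label{lem:flat}
We have $\Hb\circ\iota=f$ and $u(0,t)\le0$. Moreover,
\[
\underline u(x,t)=\min\{1,\ |\m(x)|,\ 2|\m(x)|-1+t\}
\]
is a subsolution of the oscillatory equation, and $u^\e\ge\underline u$.
\end{lem}

\begin{proof}
Since $A\ge0$,
\begin{equation}\label{eq:Hf}
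H(y,\iota(q))\le f(q)\qquad\text{for all }y\in V.
\end{equation}
So $\Hb(\iota(q))\le f(q)$ by Lemma~\ref{lem:order}.

For the reverse inequality, let $S=\{\zeta=0\}$ if $b(q)\ge0$, and
$S=\{\zeta=1\}$ otherwise. Then $S$ is closed and nonempty, and $A(\cdot,q)=0$ on
$S$. The function $v=\dist(\cdot,S)$ is Lipschitz, periodic, and invariant under
the addition of constant configurations. Hence every $\xi\in D^-v(y)$ has mean
zero. If $y\notin S$, then also $\|\xi\|\ge1$. Indeed, choose a point of $S$
within distance $v(y)+s^2$ of $y$; moving a small distance $s$ toward it lowers
$v$ by at least $s-s^2$. Thus $H(y,\iota(q)+\xi)\ge f(q)$ both on and off $S$, and
Lemma~\ref{lem:order} gives $\Hb(\iota(q))\ge f(q)$.

It follows that $|\m(x)|$ is a supersolution of the effective equation. It lies
above $u_0$, so $u(0,t)\le0$.

Now let $t>0$. Where $\m(x)=0$, the set $D^+\underline u$ is empty. Elsewhere,
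$\underline u$ is locally the minimum of three $C^1$ functions with gradients
$(0,0)$, $(\iota(e),0)$, and $(2\iota(e),1)$, where $e=\m(x)/|\m(x)|$. Its
supergradients are convex combinations of the gradients of the active functions.
The first and third are never both active when $t>0$. So every supergradient has
the form $(\iota(se),(s-1)_+)$ with $0\le s\le2$. Since $(s-1)_++f(se)=0$,
inequality \eqref{eq:Hf} shows that $\underline u$ is a subsolution. Finally,
$\underline u(\cdot,0)\le u_0$.
\end{proof}

\begin{lem}\label{lem:barrier}
Let $N\ge1$ and $\delta\in(0,1]$. Suppose that $q_{-N},\dots,q_N$ is an
arithmetic progression in $\R^d$ with $|q_k|\le1/2$ and $b(q_k)=(-1)^k\delta$.
Then, for every $\e>0$,
\[
u^\e(0,2)-u(0,2)\ge\frac1{8\pi}\min\{\delta,\e N^2\}.
\]
\end{lem}

\begin{proof}
Denote the right-hand side by $\kappa$. For $|k|\le N$ and $t\in[1,2]$, set
\[
w_k(x,t)=q_k\cdot\m(x)
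+\frac{\e}{4\pi}\Big[(-1)^k\Big(\zeta\Big(\frac x\e\Big)-\frac12\Big)
-\frac{k^2+1}2\Big]+\kappa(t-1).
\]
Let $W=\max\{\underline u,w_{-N},\dots,w_N\}$ where $|\m(x)|\le1$, and
$W=\underline u$ elsewhere. In the first region, $\underline u=|\m(x)|$ and
\[
w_k\le\frac{|\m(x)|}2-\frac{\e k^2}{8\pi}+\kappa(t-1).
\]
So $w_k\le\underline u$ there if $t=1$, if $|k|=N$, or if $|\m(x)|\ge1/2$. In
particular, $W$ is Lipschitz and $W(\cdot,1)\le u^\e(\cdot,1)$.

We check that $W$ is a subsolution. At a point where $W=\underline u$, we have
$D^+W\subset D^+\underline u$, and Lemma~\ref{lem:flat} applies. At any other
point, $|\m(x)|<1/2$ and $W=w_k$ for some $|k|<N$, so $D^+W\subset D^+w_k$. Put
$y=x/\e$. Since $w_k$ is maximal,
\[
0\le2w_k-w_{k-1}-w_{k+1}
=\frac{\e}{4\pi}\Big[4(-1)^k\Big(\zeta(y)-\frac12\Big)+1\Big].
\]
Consequently,
\[
A(y,q_k)=\delta\Big[\frac12+(-1)^k\Big(\zeta(y)-\frac12\Big)\Big]\ge\frac\delta4.
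\]
By \eqref{eq:dir}, each element of $D^+w_k$ has the form
$(\iota(q_k)+\xi,\kappa)$ with $\m(\xi)=0$ and $\|\xi\|\le1/2$. As $f(q_k)=0$,
\[
\kappa+H(y,\iota(q_k)+\xi)\le\kappa+\max\{-1/2,-\delta/4\}\le0.
\]
Comparison on $V\times[1,2]$ gives $u^\e(0,2)\ge w_0(0,2)=\kappa$, while
$u(0,2)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
In both cases we prescribe $b(q_{j,k})=(-1)^k\delta_j$ for $j\ge2$ and
$|k|\le N_j$. These values will be $3$-Lipschitz, so they extend to a Lipschitz
function $b:\R^d\to[-1,1]$.

(a) Take $\delta_j=2^{-j}$, $N_j=2^{j-2}$, and $q_{j,k}=\delta_j(k,1,0,\dots,0)$.
Then $|q_{j,k}|\le1/2$. Distinct points with the same $j$ are at least $\delta_j$
apart, and $\delta_j+\delta_l\le3(\delta_j-\delta_l)$ for $j<l$. This gives the
Lipschitz bound. For $\e\le1/64$, choose $j\ge2$ with
$\e^{1/3}/2<\delta_j\le\e^{1/3}$. Then $\e N_j^2\ge\e^{1/3}/16$, and
Lemma~\ref{lem:barrier} gives the claim.

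(b) Put $\ell_j=4^{-j}$. Choose $N_j$ so large that $\e_j=\ell_j/N_j^3$ satisfies
$8\pi\omega(\e_j)\le\ell_j^{2/3}$. Take $\delta_j=\ell_j/N_j$ and
$q_{j,k}=3\ell_j+k\delta_j\in[2\ell_j,4\ell_j]$. Distinct points with the same $j$
are at least $\delta_j$ apart, and points with indices $j<l$ are at least $\ell_j$
apart. This gives the Lipschitz bound. Since
$\e_jN_j^2=\delta_j=\ell_j^{2/3}\e_j^{1/3}$, Lemma~\ref{lem:barrier} again gives
the claim.
\end{proof}

\subsection{Convex Hamiltonians}
The construction combines two known ideas. The first is Hedlund's example
\cite{Hedlund}, in which each efficient direction of motion is available only in
its own region of the torus. The second is that orthonormal vectors saturate the
rate $k^{-1/2}$ in Maurey's approximate Carath\'eodory lemma \cite{Pisier}.
Informally, a path aiming at the average of $k$ orthonormal velocities either
changes region about $k$ times, at a cost of order $k\e$, or misses its target by
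about $k^{-1/2}$. We prove the resulting bound with an explicit subsolution.

Let $\G_0=\{\mathrm{id}\}$ in case (a) of Theorem~\ref{thm4}, and $\G_0=\G$ in
case (b). Consider the pseudometric
\[
\mathsf d(y,y')=\inf_{g\in\G_0,\ z\in\Lambda}\|y-y'\circ g-z\|_{L^1}.
\]
It satisfies $\mathsf d(y,y')\le\|y-y'\|_{L^1}\le\|y-y'\|$. Let $\mathbf e$ be
the first coordinate vector of $\R^d$. All indices $i,j$ below are integers at
least $2$.

\begin{lem}\label{lem:pack}
Let $\rho_j=1/20$ in case \textup{(a)}, and
$\rho_j=1/(80\lfloor\log_2j\rfloor^2)$ in case \textup{(b)}. There are $y_j\in V$
with $\mathsf d(y_i,y_j)\ge5\rho_j$ whenever $i\ne j$.
\end{lem}

\begin{proof}
In case (a), let $y_j$ be $\mathbf e/2$ times the $j$th binary digit of the first
coordinate of the label. Then $\mathsf d(y_i,y_j)=1/4$.

In case (b), write $j=2^n+\sum_{l=0}^{n-1}\beta_l2^l$ with $\beta_l\in\{0,1\}$.
Let $y_j=Y_j\mathbf e$, where the real function $Y_j$ takes the value
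$\frac12+\frac1{4n}$ on a set of measure $\frac12$, and each value
$\frac{2l+\beta_l}{8n}$, $0\le l<n$, on a set of measure $\frac1{2n}$. The first
value lies in $(\frac12,\frac34]$ and the others lie in $[0,\frac14)$.

We measure distances in $\R/\Z$. If $\lfloor\log_2i\rfloor\ne n$, the first value
is at distance at least $1/(8n^2)$ from every value of $Y_i$. If
$\lfloor\log_2i\rfloor=n$ and $i\ne j$, one of the other values is at distance at
least $1/(8n)$ from every value of $Y_i$. Either way,
$\mathsf d(y_i,y_j)\ge1/(16n^2)=5\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We treat both cases together.

\step{Step 1. The Hamiltonian.}
By Lemma~\ref{lem:pack} and the symmetry of $\mathsf d$, the closed sets
$U_j=\{\mathsf d(\cdot,y_j)\le2\rho_j\}$ are pairwise disjoint. Set
\[
c_j(y)=\min\big\{\rho_j,\ (\mathsf d(y,y_j)-\rho_j)_+\big\}.
\]
This function is $1$-Lipschitz for the $L^1$ norm, is invariant under $\Lambda$
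and $\G_0$, and equals $\rho_j$ outside $U_j$.

Let $h_j=2^{-j^2}/200$, so that $2h_j\le\rho_j$. Choose disjoint Borel sets
$I_j\subset I$ of measure $h_j^2$, and put $e_j=h_j^{-1}\chi_{I_j}\mathbf e$. The
vectors $e_j$ are orthonormal. For $g\in\G$ and $i\ne j$,
\begin{equation}\label{eq:orth}
\|e_j\circ g\|_{L^1}=h_j,\qquad
|\ip{e_j\circ g}{e_i}|\le\min\Big\{\frac{h_i}{h_j},\frac{h_j}{h_i}\Big\}\le2^{-i}.
\end{equation}
Define
\[
H(y,p)=\max\Big\{\frac{\|p\|^2}2-2,\
\sup_{j\ge2,\ g\in\G_0}\big[\ip{p}{e_j\circ g}-c_j(y)\big]\Big\}.
\]
This Hamiltonian is convex in $p$ and satisfies (H1), (H3), and (H4). In case (b)
it also satisfies (H2).

\step{Step 2. An upper bound for $u$.}
We first show that $\Hb(p)\ge\ip{p}{e_j}$ for all $p$ and $j$. On the line
$y_j+\R e_j$ we have $\mathsf d(\cdot,y_j)\le h_j^2/2\le\rho_j$, so $c_j$ vanishes
there. Hence
\[
c_j\le\vartheta:=\min\{1,\dist(\cdot,y_j+\R e_j)\}.
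\]
Let $w(y,t)=\ip{p}{y-te_j}+t\vartheta(y)$. This function is affine in $t$ and
along $e_j$. So every $(\xi,a)\in D^-w(y,t)$ satisfies
\[
a+H(y,\xi)\ge a+\ip{\xi}{e_j}-c_j(y)=\vartheta(y)-c_j(y)\ge0.
\]
If $v$ is an $\eta$-corrector for $p$, comparison on bounded time intervals gives
\[
\ip{p}{y}+v(y)-\|v\|_\infty-t(\Hb(p)+\eta)\le w(y,t).
\]
Taking $y=y_j$ and letting $t\to\infty$ and then $\eta\to0$, we obtain
$\Hb(p)\ge\ip{p}{e_j}$.

For $k\ge2$, set
\[
J=\{k+1,\dots,2k\},\qquad x_k=\frac1k\sum_{i\in J}e_i\in B_1.
\]
Averaging gives $\Hb(p)\ge\ip{p}{x_k}$ for all $p$. Therefore $u_0(x-tx_k)$ is a
supersolution of $(\overline{\mathrm{CP}})$, and
\begin{equation}\label{eq:uxk}
u(x_k,1)\le u_0(0)=0.
\end{equation}

\step{Step 3. A lower bound for $u^\e$.}
Suppose that
\begin{equation}\label{eq:k}
\e k\le\tfrac12,\qquad \e k^{3/2}\rho_k\le1.
\end{equation}
Consider the Lipschitz function
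\[
W(x)=\e\sum_{i\in J}\min\{1,k|\ip{x}{e_i}|\}\;c_i(x/\e).
\]
For $i\in J$ we have $c_i\le\rho_k$, and
$\sum_{i\in J}|\ip{x}{e_i}|\le\sqrt k\,\|x\|$. Hence $W\le u_0$ by \eqref{eq:k}.

Let $\xi\in D^+W(x)$, $y=x/\e$, and $U=\bigcup_{i\in J}U_i$. The function $c_i$
is constant near $y$ unless $y\in U_i$, which happens for at most one $i$. So
\eqref{eq:dir} gives, for every $e\in V$,
\begin{equation}\label{eq:DW}
|\ip{\xi}{e}|\le\e k\sum_{i\in J}|\ip{e}{e_i}|\,c_i(y)+\|e\|_{L^1}\chi_U(y).
\end{equation}
In particular, $\|\xi\|\le\e k^{3/2}\rho_k+1\le2$.

Now take $e=e_j\circ g$. By \eqref{eq:orth} and \eqref{eq:k}, the first term on
the right of \eqref{eq:DW} is at most $\frac12c_j(y)+2^{-k-1}$. The second term
obeys the same bound. Indeed, if $j>k$, then $h_j\le2^{-k-1}$. If $j\le k$ and
$y\in U$, then $y\notin U_j$, so $h_j\le\rho_j/2=c_j(y)/2$. We conclude that
$H(y,\xi)\le2^{-k}$.

Thus $W-2^{-k}t$ is a subsolution of $\mathrm{(CP)_\e}$. At $x=x_k$, every minimum
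in the definition of $W$ equals $1$, and $c_i(x_k/\e)\ge\rho_{2k}$ for all but at
most one $i\in J$. Together with \eqref{eq:uxk}, comparison gives
\begin{equation}\label{eq:gap}
(u^\e-u)(x_k,1)\ge\e(k-1)\rho_{2k}-2^{-k}.
\end{equation}

\step{Step 4. Choice of $k$.}
In case (a), take $k=\lfloor\e^{-2/3}\rfloor$. For small $\e$, \eqref{eq:k} holds
and the right-hand side of \eqref{eq:gap} is at least $c\e^{1/3}$.

In case (b), take $k=\lfloor\e^{-2/3}|\log\e|^{4/3}\rfloor$. For small $\e$, both
$\lfloor\log_2k\rfloor$ and $\lfloor\log_2(2k)\rfloor$ lie between
$\frac12|\log\e|$ and $2|\log\e|$. Hence
\[
\frac1{320|\log\e|^2}\le\rho_{2k}\le\rho_k\le\frac1{20|\log\e|^2}.
\]
So \eqref{eq:k} holds for small $\e$, and the right-hand side of \eqref{eq:gap} is
at least $c\e^{1/3}|\log\e|^{-2/3}$.
\end{proof}

Since $\|x_k\|=k^{-1/2}$, the points $x_k$ together with $0$ form a compact set.
The slow convergence in Theorem~\ref{thm4} therefore already occurs on a fixed
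compact subset of $V$.

\end{document}
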